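# Self-Bäcklund curves: spectral classification and the exact set of rotation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy, Bor and Tabachnikov constructed self-Bäcklund centroaffine curves from Lamé's equation, and proved that only ellipses occur for the rotation numbers π/3 and π/4. We characterize all smooth closed self-Bäcklund curves by the spectrum of their Hill operator, and determine exactly which rotation numbers admit a curve other than an ellipse. We also show that simple self-Bäcklund curves of every finite genus exist for almost every rotation number, and that there are analytic convex ones of infinite genus. The main tool is a reduction to a thin obstacle problem.

## 1. Introduction

A *closed centroaffine curve of index* $w\ge1$ is a smooth map $\gamma:\mathbb R\to\mathbb R^2$ with
$$[\gamma,\gamma']=1,\qquad \gamma(t+\pi)=(-1)^w\gamma(t),$$
whose radius vector turns by $w\pi$ on $[0,\pi]$. Here $[\cdot,\cdot]$ is the determinant. For odd $w$ these are the curves of [BBT] with winding number $w$. The case $w=1$ is that of simple centrally symmetric curves. Up to scaling, $w=2$ covers all star-shaped closed curves, with no symmetry assumed.

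The curve is *self-Bäcklund with rotation number* $\alpha\in(0,\pi)$ if
$$[\gamma(t),\gamma(t+\alpha)]=c\ne0\quad\text{for all }t.$$
Let $a_n\in[0,\pi)$ be the residue of $n\alpha$ modulo $\pi$. If $\alpha$ is a rotation number then so is $\pi-\alpha$, so we may assume $a_w\le\pi/2$.

### Previous results

Write $\gamma''=p\gamma$. Bialy, Bor and Tabachnikov [BBT] proved the following.

- There are one-parameter families of self-Bäcklund curves for which $p$ is a Lamé potential $2\wp+\mathrm{const}$. The simple ones bifurcate from the circle at the roots of $\tan n\alpha=n\tan\alpha$. This is their main result.
- For $\alpha=\pi/3$ and $\alpha=\pi/4$, the only centrally symmetric examples are ellipses.
- For $\alpha=\pi/2$ there is a family with a functional parameter.

To my knowledge, these are the best published results on existence and rigidity, and no other simple examples with $\alpha\neq\pi/2$ were known.

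Potentials that are translated by a Darboux transformation were studied in [FMRS], where a continuum of such translations is shown to force a Weierstrass potential. For rational $\alpha/\pi$ one obtains a periodic dressing chain, whose relation to finite-gap potentials is due to Veselov and Shabat [VS].

The Euclidean counterpart is Ulam's floating body problem. There Wegner found elliptic solutions [W], and rigidity has been proved for the individual perimetral densities $1/3$, $1/4$, $1/5$, $2/5$, $1/6$ and, under central symmetry, $1/8$ and $3/8$; see [BMO, AKZ, AK]. We do not treat the Euclidean problem.

### New results

The operator $-d^2/dt^2+p$, with period $\pi$, has spectrum
$$E=[\lambda_0,\infty)\setminus\bigcup_{n\ge1}(\lambda_n^-,\lambda_n^+).$$
The *gap set* of $\gamma$ is $S=\{n:\lambda_n^-<\lambda_n^+\}$, and its *genus* is $|S|$. Ellipses have genus 0 and the Lamé curves have genus 1.

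For $\lambda_*<\lambda_0$, let $\omega$ be the harmonic measure of $\mathbb C\setminus E$ at $\lambda_*$, and put
$$\theta(n)=\frac\pi2\,\omega\big([\lambda_0,\lambda_n^-]\big)\in(0,\pi/2).$$
For $\lambda_*=\lambda_0$ put $\theta(n)=\pi/2$.

**Theorem 1.** *Let $a_w\le\pi/2$. A curve of index $w$ is self-Bäcklund with rotation number $\alpha$ if and only if, for some $\lambda_*\le\lambda_0$,*
$$\theta(n)=a_n\qquad\text{for all } n\in S\cup\{w\}.\tag{1}$$
*In that case $c^2=-1/\lambda_*$.*

So there are no curves if $a_w=0$. If $a_w=\pi/2$, the condition is that $a_n=\pi/2$ for all $n\in S$. For example, a curve of index 1 has rotation number $\pi/2$ exactly when all its even gaps are closed.

In the remaining case, define
$$\mathcal R=\Big\{n\ge1:\ \arctan\Big(\frac nw\tan a_w\Big)<a_n<\min\Big(\frac\pi2,\ a_w\max\Big(1,\frac nw\Big)\Big)\Big\}.$$

**Theorem 2.** *Let $0<a_w<\pi/2$. Let $\mathcal M$ be the set of self-Bäcklund curves of index $w$ and rotation number $\alpha$, modulo $\mathrm{SL}_2(\mathbb R)$.*

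*(a) $\mathcal M$ is a disjoint union of isospectral tori $\mathbb T^S$, with at most one torus for each set $S$, finite or infinite.*

*(b) Every nonempty gap set that occurs meets $\mathcal R$, and $\{n\}$ occurs for every $n\in\mathcal R$. Hence $\mathcal M$ contains a curve other than an ellipse if and only if $\mathcal R\ne\emptyset$.*

*(c) If $\alpha/\pi$ is rational with denominator $q$, there are finitely many tori, each of dimension at most $\lceil q/2\rceil-2$.*

Call $\alpha\in(0,\pi/2)$ *rigid* if every self-Bäcklund curve of index 1 and rotation number $\alpha$ is an ellipse.

**Corollary 3.** *A number $\alpha\in(0,\pi/2)$ is not rigid if and only if*
$$n\tan\alpha<\tan n\alpha<\infty\quad\text{for some integer } n>\pi/\alpha .\tag{2}$$
*The rigid numbers form a relatively closed set of measure zero and Hausdorff dimension one. The number $\pi/q$ is rigid exactly for $q\in\{3,4,5,6,7,8,10,12,14\}$.*

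**Theorem 4.** *Let $w=1$.*

*(a) For almost every $\alpha\in(0,\pi/2)$, there are self-Bäcklund curves with rotation number $\alpha$ of every finite genus.*

*(b) Let $g\in\{1,2,\dots,\infty\}$, let $\varepsilon>0$, and let $I\subset(0,\pi/2)$ be an open interval. There is a real-analytic self-Bäcklund curve of genus $g$, with rotation number in $I$, such that $|p+1|\le2\varepsilon$. For $\varepsilon<1/2$ it is strictly convex.*

The idea behind Theorem 1 is that a Darboux transformation translates the isospectral torus (McKean's "addition" [M]), and that the Abel map can be written with harmonic measures [SY]. We give a direct proof in §3. The other results rest on the obstacle problem of §4.

## 2. Background

Let $\mathbb H$ be the upper half-plane, $Q$ the open first quadrant, and $\langle\cdot\rangle$ the mean over a period. A *Herglotz function* is a holomorphic map $\mathbb H\to\mathbb H$. We use the following standard facts about $-\psi''+p\psi=\lambda\psi$ for smooth real $\pi$-periodic $p$.

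**(H1) Closed gaps** [MW]. All solutions at $\lambda$ are periodic, or all are antiperiodic, exactly when $\lambda=\lambda_n^-=\lambda_n^+$ for some $n$. The multiplier is then $(-1)^n$, and nonzero real solutions have $n$ zeros in $[0,\pi)$. Thus curves of index $w$ modulo $\mathrm{SL}_2(\mathbb R)$ correspond to potentials with $\lambda_w^-=\lambda_w^+=0$.

**(H2) The comb** [MO, MT, KK]. The quasimomentum $k=x+iy$ maps $\mathbb H$ conformally onto
$$Q_h=Q\setminus\bigcup_{n\ge1}[n,n+ih_n],$$
where $h_n\ge0$, and $h_n>0$ exactly for $n\in S$. It extends continuously to $\mathbb R$. It maps $(-\infty,\lambda_0]$ onto the imaginary half-axis and $E$ onto the real half-axis. The $n$th gap goes up the left side of the $n$th slit and down its right side.

The sequence $h$ determines $E$ up to translation. Every finitely supported $h\ge0$ occurs. The potentials with given $h$ and $E$ form a torus $\mathbb T^S$. For $h$ supported in a fixed finite set, $p$ can be chosen to depend continuously on $h$ in $L^2$.

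**(H3) Floquet solutions.** There are solutions with $\psi_\pm(t+\pi)=e^{\pm i\pi k}\psi_\pm(t)$. Locally on $\overline{\mathbb H}$ they can be chosen nonzero and analytic in $\lambda$, or in $\sqrt{\lambda-e}$ near an endpoint $e$ of $E$. Their Wronskian vanishes only at the endpoints, where it has exact order $|\lambda-e|^{1/2}$. Closed gaps are not endpoints.

The solutions can be taken real on $\mathbb R\setminus E$ and mutually conjugate on $E$. A positive solution exists only for $\lambda\le\lambda_0$.

**(H4) Weyl functions** [JM, MO]. Put $m_\pm=\psi_\pm'/\psi_\pm$. Then $m_+(t,\cdot)$ and $i\,dk/d\lambda$ are Herglotz, and $\langle m_+\rangle=ik$. On the half-circles $|\lambda|=(j+\frac12)^2$, $j\to\infty$, uniformly in $t$,
$$m_\pm=\pm i\sqrt\lambda+O(1),\qquad k=\sqrt\lambda+O(1).$$

**(H5) Gap lengths** [MO, T]. The lengths $d_n=\lambda_n^+-\lambda_n^-$ are summable, and the trace formula gives $|p-\lambda_0|\le\sum d_n$. An $L^2$ potential whose gap lengths decay exponentially is real-analytic.

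### The Green function

Let $\lambda_*<\lambda_0$. Every boundary point of $\mathbb C\setminus E$, including $\infty$, is regular. The measure $\omega$ has support $E$ and no atoms. For $\lambda\in\mathbb H$ put
$$\phi(\lambda)=u+iv=\frac i2\int_E\log\frac{s-\lambda}{\lambda-\lambda_*}\,d\omega(s),\tag{3}$$
with the argument taken in $(-\pi,0)$. Then $2v$ is the Green function of $\mathbb C\setminus E$ with pole $\lambda_*$.

The function $\phi$ is continuous on $\overline{\mathbb H}\setminus\{\lambda_*\}$ and bounded away from $\lambda_*$, and $0\le u\le\pi/2$. On the real axis,
$$u=\frac\pi2\quad(\lambda<\lambda_*),\qquad u=\frac\pi2\,\omega((-\infty,\lambda])\quad(\lambda>\lambda_*).$$
In particular $u=\theta(n)$ on $[\lambda_n^-,\lambda_n^+]$.

We extend $y$ and $v$ to $\mathbb C$ by symmetry under conjugation. They vanish on $E$, and are positive and harmonic elsewhere, apart from the pole of $v$.

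If $\lambda_*=\lambda_0$, we set $\phi\equiv\pi/2$.

## 3. Proof of Theorem 1

Given $\lambda_*\le\lambda_0$, put $W=m_+(\cdot,\lambda_*)$ and $A=d/dt-W$. Then $W'+W^2=p-\lambda_*$. A direct computation gives Darboux's lemma: $A$ takes solutions for $p$ to solutions for $p-2W'$ with the same $\lambda$, and multiplies Wronskians by $\lambda-\lambda_*$.

On $\overline{\mathbb H}$ define
$$b(\lambda)=\sqrt{\lambda-\lambda_*}\;e^{i(\phi-\alpha k)}.$$
This function vanishes only at $\lambda_*$, and the zero is simple if $\lambda_*<\lambda_0$. It is real on $(-\infty,\lambda_0)$, and $|b|^2=\lambda-\lambda_*$ on $E$. On $[\lambda_n^-,\lambda_n^+]$ its argument is $\theta(n)-n\alpha$. Therefore
$$(1)\iff b\text{ is real on all open gaps and at }\lambda=0.\tag{4}$$

### Sufficiency

Assume (1). Put
$$\chi_+=\frac{A\psi_+}{b},\qquad \chi_-=\frac{b\,A\psi_-}{\lambda-\lambda_*}.$$
The pairs $\chi_\pm$ and $\psi_\pm$ have the same Wronskian. For fixed $t$, consider
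$$D(\lambda)=\frac{\chi_+(t)\psi_-(t+\alpha)-\chi_-(t)\psi_+(t+\alpha)}{\psi_-\psi_+'-\psi_-'\psi_+}.$$
It does not depend on the normalization of $\psi_\pm$, and it is holomorphic in $\mathbb H$.

On $\mathbb R\setminus E$ all its terms are real, by (4). In the interior of $E$ we have $\chi_-=\overline{\chi_+}$, so the numerator and denominator are both imaginary. Hence $D$ is real there too.

The functions $\chi_\pm$ are bounded near $\lambda_*$. Indeed, $A\psi_+=O(\lambda-\lambda_*)$ if $\lambda_*<\lambda_0$, and $A\psi_\pm=O(|\lambda-\lambda_0|^{1/2})$ if $\lambda_*=\lambda_0$. Near each endpoint $e$ of $E$ we have $D=O(|\lambda-e|^{-1/2})$. By Schwarz reflection and removal of singularities, $D$ is entire.

We can rewrite $D$ as
$$D=\frac{b^{-1}(m_+-W)\,e^{\int_t^{t+\alpha}m_-}-b\,(\lambda-\lambda_*)^{-1}(m_--W)\,e^{\int_t^{t+\alpha}m_+}}{m_+-m_-}.$$
On the half-circles of (H4) the numerator is bounded, and the denominator is $2i\sqrt\lambda+O(1)$. So $D\equiv0$ by the maximum principle.

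Now take $\lambda=0$, where $\psi_\pm$ form a basis of solutions. Since $D(0)=0$ for all $t$, we have $\chi_\pm(t)=\rho(t)\psi_\pm(t+\alpha)$ for a smooth function $\rho$. Comparing Wronskians gives $\rho^2=1$.

By (4), $b(0)$ is real. Hence $b(0)^2=-\lambda_*$ and $\chi_\pm=A\psi_\pm/b(0)$. It follows that $A\gamma=\pm b(0)\,\gamma(\cdot+\alpha)$. Since $[\gamma,A\gamma]=1$, the curve is self-Bäcklund with $c=\pm1/b(0)$.

### Necessity

Suppose $[\gamma(t),\gamma(t+\alpha)]=c\neq0$. Then
$$\gamma(t+\alpha)=c\,\big(\gamma'(t)-W(t)\gamma(t)\big)$$
for a smooth real $\pi$-periodic function $W$. The left side has Wronskian 1, which gives $W'+W^2=p-\lambda_*$ with $\lambda_*=-1/c^2$. Thus $e^{\int W}$ is a positive Floquet solution, and $\lambda_*\le\lambda_0$.

Applying $d/dt+W$ to the displayed identity and shifting $t$ gives
$$\gamma(t-\alpha)=-c\,\big(\gamma'(t)+W(t-\alpha)\gamma(t)\big).$$
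So replacing $\alpha$ by $\pi-\alpha$ changes the sign of $\langle W\rangle$.

Assume first that $\langle W\rangle\le0$; this part does not use the normalization of $a_w$. Then $W=m_+(\cdot,\lambda_*)$ and $p-2W'=p(\cdot+\alpha)$. Since $A$ preserves Floquet multipliers,
$$A\psi_+=b_1(\lambda)\,\psi_+(\cdot+\alpha)$$
for a function $b_1$ holomorphic in $\mathbb H$ and continuous on $\overline{\mathbb H}$.

The function $b_1$ vanishes exactly at $\lambda_*$ and is real on $\mathbb R\setminus E$. Comparing Wronskians gives $|b_1|^2=\lambda-\lambda_*$ on $E$. Also $b_1(0)=1/c$. By (4), it suffices to prove $b_1=\pm b$.

For $\lambda\in\mathbb H$ we have $m_+(t)-W(t)=b_1\exp\int_t^{t+\alpha}m_+$, and the left side lies in $\mathbb H$. Taking logarithms and averaging over $t$ shows that
$$F:=b_1e^{i\alpha k}=\exp\langle\log(m_+-W)\rangle$$
is Herglotz. If $\lambda_*<\lambda_0$, the zero of $b_1$ is therefore simple. If $\lambda_*=\lambda_0$, then near $\lambda_0$ the ratio $b_1/b$ is meromorphic in $\sqrt{\lambda-\lambda_0}$ and unimodular on $E$.

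In both cases $\log|b_1/b|$, extended by symmetry, is continuous on $\mathbb C$, harmonic off $E$, and zero on $E$. Its absolute value $\sigma$ is therefore subharmonic in $\mathbb C$.

Since $F$ is Herglotz,
$$\big|\log|F|\big|\le C+\log\frac{1+|\lambda|^2}{\operatorname{Im}\lambda}.$$
As $b_1/b=Fe^{-i\phi}/\sqrt{\lambda-\lambda_*}$, the sub-mean inequality on unit discs gives $M(r):=\max_{|\lambda|=r}\sigma=O(\log r)$.

Beurling's estimate [B] for a nonnegative subharmonic function vanishing on $E$ states that
$$M(r)\le C\exp\Big(-\frac12\int_{E\cap[r,R]}\frac{ds}s\Big)M(R).$$
The gaps have finite total length, so for fixed $r$ the right side is $O(R^{-1/2}\log R)$. Hence $\sigma\equiv0$, and $b_1/b$ is a unimodular constant. This constant is real, since both functions are real on $(-\infty,\lambda_*)$. This proves (1).

If $\langle W\rangle>0$, then $\lambda_*<\lambda_0$. The same argument for $\pi-\alpha$ gives $-w\alpha\equiv\theta(w)\in(0,\pi/2)$ modulo $\pi$. This contradicts $a_w\le\pi/2$. ∎

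## 4. A thin obstacle problem

From now on $\lambda_*<\lambda_0$. Write $k(\lambda_*)=i\kappa$. A *datum* is a pair $(h,\kappa)$, where $h$ comes from a smooth potential and $\kappa>0$.

A datum determines $\phi=u+iv$ as a function of $k=x+iy\in Q_h$. Put $\theta(x)=u(x,0)$, which agrees with the earlier definition at integers. The function $\theta$ is continuous and strictly increasing, with $\theta(0)=0$. On the $n$th slit, $u=\theta(n)$. For $h=0$ we have $\phi=\arctan(k/\kappa)$.

**Lemma 5.** *As a function of $\lambda$, the ratio $v/y$ is nonincreasing on $(\lambda_*,\infty)\setminus E$. Moreover $\operatorname{Im}(d\phi/dk)<0$ in $Q_h$.*

*Proof.* Take $\xi<\xi'$ in that set and $0<\beta<v(\xi')/y(\xi')$. Put $f=v-\beta y$, with $f(\lambda_*)=+\infty$. Let $O$ be the component of $\{f>0\}\subset\mathbb C\setminus E$ containing $\xi'$.

Then $\lambda_*\in O$. Otherwise $f$ would be bounded and harmonic in $O$ and zero at every finite boundary point, hence zero.

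Since $O$ is symmetric, it contains a simple arc from $\lambda_*$ to $\xi'$ through $\mathbb H$. This arc and its reflection bound a Jordan domain containing $\xi$. The minimum principle in that domain with $E$ removed gives $f(\xi)\ge0$. This proves the first claim.

For the second, consider the Herglotz functions
$$H_1=i\frac{dk}{d\lambda},\qquad H_2=i(\lambda-\lambda_*)\frac{d\phi}{d\lambda}=\frac12\int_E\frac{s-\lambda_*}{s-\lambda}\,d\omega(s).$$
Both are positive on $(-\infty,\lambda_0)$ and have argument $\pi/2$ almost everywhere on $E$.

On an open gap they are real and increasing, with $H_1=-y'$ and $H_2=-(\lambda-\lambda_*)v'$. By Rolle's theorem each has exactly one zero there. At the zero of $H_1$, the first claim gives $v'\le0$, so $H_2\ge0$. Thus the zero of $H_2$ is not to the right of the zero of $H_1$.

It follows that the bounded harmonic function
$$\arg\frac{d\phi}{dk}=\arg H_2-\arg H_1-\arg(\lambda-\lambda_*)$$
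has boundary values in $\{0,-\pi\}$ almost everywhere. It equals $0$ on $E$ and $-\pi$ on $(-\infty,\lambda_*)$. So it takes values in $(-\pi,0)$. ∎

To each datum we attach the function
$$U(x,y)=\int_0^y u(x,s)\,ds.$$
It is continuous on $\overline Q$, and
$$0\le U\le\frac\pi2y,\qquad U(0,y)=\frac\pi2(y-\kappa)_+,\qquad U_y(x,0)=\theta(x).$$

**Lemma 6.** *The function $U$ is harmonic in $Q_h$ and superharmonic in $Q$. The function $U(n,\cdot)$ equals $\theta(n)y$ on $[0,h_n]$; for $y>h_n$ it is strictly convex and larger than $\theta(n)y$. The function $\theta$ is strictly concave.*

In particular, $U$ determines the datum.

*Proof.* The Cauchy–Riemann equations and $v(x,0)=0$ give $U_x=v$ for noninteger $x$, and by continuity in all of $Q_h$. Also $U_y=u$. So $U$ is harmonic in $Q_h$, and by Lemma 5,
$$U_{yy}=-U_{xx}=-\operatorname{Im}(d\phi/dk)>0.$$
This gives the statement about $U(n,\cdot)$.

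At a given height on a slit, the left side corresponds to the smaller value of $\lambda$. So Lemma 5 gives $v(n-0,y)\ge v(n+0,y)$. Thus $U_x$ jumps downward across the slits. Hence $U$ is superharmonic in $Q$ and concave in $x$.

Therefore $\theta=\lim_{y\to0}U/y$ is concave. If it were affine on an interval, $d\phi/dk$ would be a real constant, contradicting Lemma 5. ∎

**Lemma 7 (comparison).** *Let $V\ge0$ be continuous on $\overline Q$ and superharmonic in $Q$. If $V\ge U$ on $\partial Q$ and on the slits of $h$, then $V\ge U$.*

*Proof.* The function $(U-V)_+$ is subharmonic in $Q$, vanishes on $\partial Q$, and grows at most linearly. It is zero by the Phragmén–Lindelöf theorem for a quadrant. ∎

We record three consequences. Let $U^0$ belong to the datum $(0,\kappa)$. Lemma 7 gives $U\ge U^0$, and differentiating at $y=0$ gives
$$\theta(x)\ge\arctan(x/\kappa).\tag{5}$$

The same Phragmén–Lindelöf argument gives $U\ge\frac\pi2(y-\kappa)$. At the tip of a slit this reads
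$$h_n\big(\pi-2\theta(n)\big)\le\pi\kappa.\tag{6}$$

Finally, let $\ell(x)=\ell_0+\ell_1x$ with $\ell_0,\ell_1\ge0$, and suppose $\ell(n)\ge\theta(n)$ whenever $h_n>0$. Lemma 7 with the harmonic function $V=U^0+y\,\ell(x)$ gives
$$\theta(x)\le\ell(x)+\arctan(x/\kappa).\tag{7}$$

**Lemma 8.** *Suppose two data satisfy $h_w=\tilde h_w=0$, $\theta(w)=\tilde\theta(w)$ and $\kappa\le\tilde\kappa$. Suppose also that $\theta(n)\ge\tilde\theta(n)$ whenever $\tilde h_n>0$. Then the data coincide.*

*Proof.* On a slit of $\tilde h$ we have $U\ge\theta(n)y\ge\tilde\theta(n)y=\tilde U$. Also $U\ge\tilde U$ on $\partial Q$. So $Z=U-\tilde U\ge0$ by Lemma 7.

The function $Z$ is harmonic in the connected set $Q_h\cap Q_{\tilde h}$, which contains a half-disc centred at $w$. It vanishes on the real axis, and $Z_y(w,0)=0$. By Hopf's lemma, $Z\equiv0$. ∎

**Lemma 9.** *For a finite set $T$, each $d_n$ and each $\theta(n)$ is a continuous function of $(h,\kappa)\in[0,\infty)^T\times(0,\infty)$.*

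*Proof.* By (H2) we may choose $p$ continuously. Then $\lambda_0$ and $\lambda_n^\pm$ are continuous. So is $\lambda_*$, the point below $\lambda_0$ where the monodromy has trace $2\cosh\pi\kappa$.

Along a convergent sequence of data, $E$ eventually agrees with its limit outside arbitrarily small neighbourhoods of finitely many points. Points are polar, so by domain monotonicity the Green functions converge. Hence the measures $\omega$ converge weakly. The limit has no atoms, so $\theta(n)$ converges. ∎

Now fix $w$ and $\alpha$ with $0<a_w<\pi/2$. For a set $T$ of positive integers not containing $w$, consider the following problem.

> **P(T).** Find a datum with $h$ supported in $T$ such that $\theta(w)=a_w$, and $\theta(n)\ge a_n$ for all $n\in T$, with equality whenever $h_n>0$.

By Lemma 6, the function $U$ of a solution is superharmonic, lies above the obstacles $a_ny$ on the lines $x=n$ for $n\in T$, and is harmonic where it does not touch them.

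By Theorem 1, (H1) and (H2), every solution gives a torus of curves in $\mathcal M$ with gap set $\{n:h_n>0\}$. Conversely, a curve in $\mathcal M$ with gap set $S$ gives a solution of P(S).

**Proposition 10.** *P(T) has at most one solution. It has a solution if $T$ is finite, $a_n<\pi/2$ on $T$, and some $\ell(x)=\ell_0+\ell_1x$ with $\ell_0,\ell_1\ge0$ satisfies $\ell(n)\ge a_n$ on $T$ and $\ell(w)<a_w$.*

*Proof.* Given two solutions, label them so that $\kappa\le\tilde\kappa$. Lemma 8 shows that they coincide.

For existence, choose $0<\kappa_1<\kappa_2$ and $L>0$ such that
$$\arctan\frac w{\kappa_1}>a_w>\ell(w)+\arctan\frac w{\kappa_2},\qquad L(\pi-2a_n)>\pi\kappa_2\quad(n\in T).$$
On the box $[0,L]^T\times[\kappa_1,\kappa_2]$, consider the continuous vector field
$$X=\big((a_n-\theta(n))_{n\in T},\ \theta(w)-a_w\big).$$
By Brouwer's theorem, the map $z\mapsto z+X(z)$ followed by projection onto the box has a fixed point. At that point, each component of $X$ is zero if its coordinate is interior, nonpositive at the lower endpoint, and nonnegative at the upper endpoint.

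Inequality (6) excludes $h_n=L$. So $\theta(n)\ge a_n$ on $T$, with equality when $h_n>0$. Now (5) excludes $\kappa=\kappa_1$, and (7) excludes $\kappa=\kappa_2$. Hence $\theta(w)=a_w$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.**

(a) Condition (1) depends only on the spectral data, so $\mathcal M$ is a union of isospectral tori. Two curves in $\mathcal M$ with gap set $S$ both give solutions of P(S). They therefore have the same $h$, and the normalization $\lambda_w^\pm=0$ gives them the same $E$.

(b) Let $S\ne\emptyset$ occur. The function $\theta$ is strictly increasing and strictly concave, with $\theta(0)=0$ and $\theta<\pi/2$. So every $n\in S$ satisfies the upper inequality in the definition of $\mathcal R$.

If none satisfied the lower inequality, the datum $(0,w\cot a_w)$ would be a second solution of P(S). Hence $S$ meets $\mathcal R$.

Conversely, let $n\in\mathcal R$; then $n\neq w$. Apply Proposition 10 to $T=\{n\}$, with $\ell\equiv a_n$ if $n<w$, and $\ell(x)=a_nx/n$ if $n>w$. The solution has $h_n>0$, since $h=0$ would give $\theta(n)=\arctan(\frac nw\tan a_w)<a_n$.

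(c) The numbers $a_n=\theta(n)$, for $n\in S\cup\{w\}$, are distinct multiples of $\pi/q$ in $(0,\pi/2)$. So $|S|+1\le\lceil q/2\rceil-1$.

To bound the elements of $S$, we first bound $\kappa$. Put $s_n=(a_n-a_w)/(n-w)$, with $a_0=0$, and
$$s_-=\min\{s_n:n\in S\cup\{0\},\ n<w\},\qquad s_+=\max\big(\{0\}\cup\{s_n:n\in S,\ n>w\}\big).$$
Strict concavity and monotonicity give $0\le s_+<s_-$. As $S$ varies, $s_-$ takes finitely many positive values, while the values of $s_+$ can accumulate only at $0$. So $s_--s_+\ge2\delta$ for some $\delta\in(0,\pi/2)$ depending only on $\alpha$ and $w$.

The function $\ell(x)=a_w-\delta+\frac12(s_-+s_+)(x-w)$ satisfies $\ell(n)\ge a_n$ on $S\cup\{0\}$. By (7) at $x=w$, we get $\kappa\le w\cot\delta$.

For $n\in S$, inequality (5) gives
$$\arctan(n/\kappa)\le a_n\le\frac\pi2-\frac\pi{2q}.$$
So $n$ is bounded, and only finitely many sets $S$ occur. Part (a) completes the proof. ∎

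For the rest of the paper, $w=1$ and $0<\alpha<\pi/2$. Put
$$\mathcal N(\alpha)=\{n>\pi/\alpha:\ 0<a_n<\pi/2\}.$$
Every gap set lies in $\mathcal N(\alpha)$, because $0<a_n<\min(\pi/2,n\alpha)$ on it.

We use a theorem of Schmidt [S]. If $J_n$ are nested intervals of $\mathbb R/\mathbb Z$ with $\sum|J_n|=\infty$, then for almost every $\xi$ we have $n\xi\in J_n$ infinitely often. Taking $J_n=(\frac12-\frac1{n\log n},\frac12)$ for $n\ge3$ gives
$$\liminf_{n\in\mathcal N(\alpha),\ n\to\infty} n\Big(\frac\pi2-a_n\Big)=0\qquad\text{for almost every }\alpha.\tag{8}$$

**Proof of Corollary 3.** For $w=1$, the set $\mathcal R$ consists of the integers satisfying (2). Condition (2) is open in $\alpha$, and it follows from (8). So the rigid set is closed and has measure zero.

For the dimension, fix $B$. Let $2\alpha/\pi$ have continued fraction $[0;1,\nu_2,\nu_3,\dots]$ with $\nu_j\le B$ for $j\ge3$. Fix $\nu_2$ so large that $\frac2\pi\cot\alpha<1/(B+2)$ for all such $\alpha$.

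Suppose $n$ satisfies (2). Then $0<\frac\pi2-a_n<\cot a_n<(\cot\alpha)/n$. Writing $\frac\pi2-a_n=m\frac\pi2-n\alpha$ with $m$ an integer, we get
$$0<\frac mn-\frac{2\alpha}\pi<\frac1{(B+2)n^2}.$$
So $m/n$ is a convergent followed by a partial quotient larger than $B$, which forces $m=n$. Then $\frac\pi2-a_n=n(\frac\pi2-\alpha)$, so $a_n\le\alpha$, contradicting (2).

All these $\alpha$ are therefore rigid. By Jarník's theorem [J], the dimension of this set tends to 1 as $B\to\infty$.

Finally let $\alpha=\pi/q$. Then $\mathcal N(\alpha)$ consists of the numbers $n=jq+r$ with $j\ge1$ and $1\le r<q/2$. The ratio $\tan(n\alpha)/n$ is largest for $j=1$ and $r=\lceil q/2\rceil-1$. So (2) becomes
$$\cot^2\frac\pi{2q}>3q\quad(q\text{ odd}),\qquad 1+\cot^2\frac\pi q>\frac{3q}2\quad(q\text{ even}).$$
In each case the left side divided by $q$ increases with $q$. The values
$$\cot^2\frac\pi{14}=19.19\ldots,\qquad\cot^2\frac\pi{16}=25.27\ldots,\qquad\cot^2\frac\pi{18}=32.16\ldots$$
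show that the condition fails for $q=7,14$ and holds for $q=9,16$. ∎

## 6. Proof of Theorem 4

For $n\in\mathcal N(\alpha)$ we have $n\alpha\ge a_n+\pi>3a_n$. So Proposition 10, with $\ell(x)=\alpha x/3$, shows that P(T) has a unique solution for every finite $T\subset\mathcal N(\alpha)$. By (5)–(7), it satisfies
$$\cot\alpha\le\kappa\le\cot\frac{2\alpha}3,\qquad h_n\le\frac{\pi\kappa}{\pi-2a_n}\quad(n\in T).$$
These bounds, Lemma 9 and uniqueness show that the solution is continuous in $\alpha$ on the open set where $T\subset\mathcal N(\alpha)$.

### Part (a)

Fix $\alpha$ satisfying (8). The empty gap set occurs, so it suffices to enlarge any finite gap set $S$ by one element.

Let $(h,\kappa)$, $U$ and $\theta$ belong to $S$. For large $N\in\mathcal N(\alpha)$, let $(h^N,\kappa_N)$ solve $\mathrm P(S\cup\{N\})$, with function $U_N$.

*The old gaps stay open.* Lemma 8 excludes $\kappa_N<\kappa$. Two applications of Lemma 7 then give
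$$U-\frac\pi2(\kappa_N-\kappa)\le U_N\le U+\frac{\pi}{2N}\,xy.\tag{9}$$

The function $Z_N=U+\frac\pi{2N}xy-U_N$ is nonnegative and harmonic in the half-strip $0<x<2$, $y>0$. It vanishes on the bottom side, and
$$\partial_yZ_N(1,0)=\frac\pi{2N},\qquad Z_N(0,y)=\frac\pi2\min\big((y-\kappa)_+,\ \kappa_N-\kappa\big).$$

Suppose $\kappa_N\ge\kappa+\delta$ for a fixed $\delta>0$. Then $Z_N$ dominates the bounded harmonic function in the half-strip with values $\frac\pi2\min((y-\kappa)_+,\delta)$ on the left side and $0$ on the other sides. That function has a positive $y$-derivative at $(1,0)$, independent of $N$. This is impossible for large $N$.

Hence $\kappa_N\to\kappa$, and (9) gives $U_N\to U$ locally uniformly.

If $n\in S$ and $h^N_n=0$ for infinitely many $N$, then $U$ is harmonic for $|x-n|<1$, $y>0$. Then $U(n,\cdot)$ is real-analytic, contradicting Lemma 6. So $h_n^N>0$ for all $n\in S$ once $N$ is large.

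*The new gap opens.* The function $\frac\pi2-u$, extended evenly in $y$, is positive and harmonic in the half-plane $x>\max(S\cup\{0\})$. Harnack's inequality gives $\frac\pi2-\theta(N)\ge C/N$ for large $N$, with $C>0$.

By (8), there are arbitrarily large $N\in\mathcal N(\alpha)$ with $a_N>\theta(N)$. For these, $h_N^N>0$. Otherwise $(h^N,\kappa_N)$ would solve P(S) and hence equal $(h,\kappa)$, giving $\theta(N)\ge a_N$.

Thus $S\cup\{N\}$ is a gap set for a suitable $N$.

### Part (b)

We construct sets $\emptyset=S_0\subset S_1\subset\cdots$ with $|S_j|=j$, nondegenerate compact intervals $I\supset I_0\supset I_1\supset\cdots$, and numbers $\varepsilon_n>0$. We require that for every $\alpha\in I_j$, we have $S_j\subset\mathcal N(\alpha)$ and the solution of $\mathrm P(S_j)$ satisfies
$$\varepsilon_n<d_n<\varepsilon e^{-n}\qquad(n\in S_j).\tag{10}$$

Choose $I_0$ arbitrarily. Given $S_j$ and $I_j$, take $N\notin S_j$ so large that $N\alpha>\pi$ on $I_j$, and $I_j$ contains an open interval $J$ on which $a_N$ increases from $0$ to $\pi/2$.

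For the solution of $\mathrm P(S_j)$, the value $\theta(N)$ stays in a compact subset of $(0,\pi/2)$ as $\alpha$ ranges over $I_j$. By uniqueness, the solution of $\mathrm P(S_j\cup\{N\})$ has $h_N=0$ exactly when this value is at least $a_N$, and then the two solutions coincide. So $h_N=0$ near the left end of $J$, and $h_N>0$ near the right end.

Let $\alpha'\in J$ be a boundary point of the open set where $h_N>0$. At $\alpha'$ we have $d_N=0$, and (10) holds. By continuity, there is a small compact interval $I_{j+1}\subset J$ near $\alpha'$ on which (10) holds and $0<d_N<\varepsilon e^{-N}$. Take $S_{j+1}=S_j\cup\{N\}$ and $\varepsilon_N=\frac12\min_{I_{j+1}}d_N$. This completes the construction.

Fix $\alpha\in\bigcap I_j$. For each $j$, choose a self-Bäcklund curve $\gamma_j$ with rotation number $\alpha$, gap set $S_j$ and potential $p_j$. By (H5), $p_j$ is analytic and $|p_j-\lambda_0|\le\varepsilon$.

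The lowest antiperiodic eigenvalue of $p_j$ is $0$, so the min–max principle gives $|1+\lambda_0|\le\varepsilon$. Hence $|p_j+1|\le2\varepsilon$. This settles finite $g$.

For $g=\infty$, normalize $\gamma_j(0)=(1,0)$ and $\gamma_j'(0)=(0,1)$. Along a subsequence, $p_j\to p$ weak-$*$ in $L^\infty$ and $\gamma_j\to\gamma$ in $C^1$. Then $\gamma''=p\gamma$ and $|p+1|\le2\varepsilon$.

The periodic and antiperiodic eigenvalues converge, by min–max and the compactness of $H^1\subset C^0$. So the gaps of $p$ satisfy $d_n\le\varepsilon e^{-n}$ for all $n$, and $d_n\ge\varepsilon_n$ for $n\in\bigcup S_j$. Thus $p$ has infinite genus, and it is analytic by (H5).

The curve $\gamma$ has index 1, and $[\gamma(t),\gamma(t+\alpha)]$ is constant. The constant is nonzero, because $\gamma$ turns by an angle in $(0,\pi)$ in time $\alpha$.

Finally, $[\gamma',\gamma'']=-p$. So for $\varepsilon<1/2$, all these simple closed curves have positive curvature and are strictly convex. ∎

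## References

[AK] O. Asipchuk, M. Kosmakov, *Fourier harmonics and pentagonal rigidity in the planar Ulam floating body problem*, arXiv:2611.18381.

[AKZ] O. Asipchuk, M. Kosmakov, P. Zatitskii, *Rigidity in the planar Ulam floating body problem with perimetral density σ = 1/6*, arXiv:2604.10330; *Rigidity in the planar Ulam floating body problem with perimetral densities σ = 1/8, 3/8 under central symmetry*, arXiv:2607.08338.

[B] A. Beurling, *Études sur un problème de majoration*, thesis, Uppsala, 1933.

[BBT] M. Bialy, G. Bor, S. Tabachnikov, *Self-Bäcklund curves in centroaffine geometry and Lamé's equation*, Comm. Amer. Math. Soc. 2 (2022), 232–282; arXiv:2010.02719.

[BMO] J. Bracho, L. Montejano, D. Oliveros, *Carousels, Zindler curves and the floating body problem*, Period. Math. Hungar. 49 (2004), 9–23.

[FMRS] D. J. Fernández, B. Mielnik, O. Rosas-Ortiz, B. F. Samsonov, *The phenomenon of Darboux displacements*, arXiv:quant-ph/0302204.

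[J] V. Jarník, *Zur metrischen Theorie der diophantischen Approximationen*, Prace Mat.-Fiz. 36 (1928–29), 91–106.

[JM] R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Comm. Math. Phys. 84 (1982), 403–438.

[KK] P. Kargaev, E. Korotyaev, *The inverse problem for the Hill operator, a direct approach*, Invent. Math. 129 (1997), 567–593.

[M] H. P. McKean, *Geometry of KdV (1): Addition and the unimodular spectral classes*, Rev. Mat. Iberoamericana 2 (1986), 235–261.

[MO] V. A. Marchenko, I. V. Ostrovskii, *A characterization of the spectrum of Hill's operator*, Math. USSR-Sb. 26 (1975), 493–554.

[MT] H. P. McKean, E. Trubowitz, *Hill's operator and hyperelliptic function theory in the presence of infinitely many branch points*, Comm. Pure Appl. Math. 29 (1976), 143–226.

[MW] W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.

[S] W. M. Schmidt, *Metrical theorems on fractional parts of sequences*, Trans. Amer. Math. Soc. 110 (1964), 493–518.

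[SY] M. Sodin, P. Yuditskii, *Almost periodic Sturm–Liouville operators with Cantor homogeneous spectrum*, Comment. Math. Helv. 70 (1995), 639–658.

[T] E. Trubowitz, *The inverse problem for periodic potentials*, Comm. Pure Appl. Math. 30 (1977), 321–337.

[VS] A. P. Veselov, A. B. Shabat, *Dressing chains and the spectral theory of the Schrödinger operator*, Funct. Anal. Appl. 27 (1993), 81–96.

[W] F. Wegner, *Floating bodies of equilibrium*, Stud. Appl. Math. 111 (2003), 167–183.
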